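\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Prune}{\textnormal{\textsc{Prune}}}

\title{Tight Bounds for Multi-objective Maximization of\\ Monotone Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem $\max_{|A|\le k}\min_{i\le m}f_i(A)$ for $m$ monotone submodular functions on $n$ elements. Udwani (2018) obtained an asymptotic $1-1/e$ approximation for $m=o(k/\log^3k)$ and asked whether this extends to all $m=o(k)$. The best result since then, by Spaeh and Miyauchi (2025), reaches $1-1/e-\delta$ when $k=\Omega(\delta^{-3}m\log m)$. Both algorithms are randomized.

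We give a deterministic polynomial time $1-1/e-2m/k$ approximation. We also show that, for an absolute constant $c>0$, a guarantee of $1-1/e-cm/k$ is impossible throughout the range $k^{\Omega(1)}\le m\le k$, unless $P=NP$. The loss caused by having $m$ objectives is therefore $\Theta(m/k)$ in this range. When $k\ge 2m/\delta$, our algorithm attains $1-1/e-\delta$ with $\tilde O(n/\delta^3)$ queries per objective. It gives a constant factor for every fixed ratio $m/k<1$, while no approximation is possible for a fixed ratio above $1$. For constant $m$ we obtain exactly $1-1/e$. Finally, we give a randomized $1-1/e-O(\sqrt{m/k})$ approximation for every matroid in which all sets of size $k$ are independent.

\medskip\noindent\emph{Key words:} submodular maximization, max-min objectives, deterministic algorithms, hardness of approximation
\end{abstract}

\section{Introduction}

A single selection of $k$ items often has to serve several purposes. A sensor placement should work in each of several scenarios \citep{krause}, and the seeds of an information campaign should reach each of several communities \citep{tsang}. In these applications every purpose is measured by a monotone submodular function\footnote{Write $f(B|A)=f(A\cup B)-f(A)$. A function $f:2^N\to\mathbb R$ is monotone submodular if, for each element $a$, the marginal value $f(a|A)$ is non-negative and non-increasing in $A$. All our functions satisfy $f(\emptyset)=0$.} $f_i$ on a ground set $N$ of $n$ elements. This leads to the problem
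\[
P_1:\qquad \max_{A\subseteq N,\ |A|\le k}\ \min_{i\in[m]}f_i(A).
\]
For one objective the best possible guarantee is $1-1/e$. For an unrestricted number of objectives there is no approximation at all. This paper is about how the guarantee deteriorates between these extremes as $m$ grows relative to $k$.

\subsection{Related Work}

For $m=1$, the greedy algorithm achieves $1-1/e$ \citep{nwf}. A better constant requires superpolynomially many value queries \citep{nw}, and is NP-hard even for coverage functions \citep{feige}. \citet{bv} come arbitrarily close to $1-1/e$ with a nearly linear number of queries.

\citet{krause} introduced $P_1$, proved it inapproximable by a reduction from hitting set, and gave an algorithm that exceeds the budget. For constant $m$, \citet{cvz} obtained a randomized $1-1/e-\delta$ approximation under any matroid constraint. \citet{osu} gave a deterministic algorithm for two objectives under a cardinality constraint, and \citet{bck} treat the minimum cost version for constant $m$.

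The first constant factor guarantees for growing $m$ are due to \citet{udwani}. The main theorem of that paper is a randomized algorithm that makes $\tilde O(mn^8)$ queries and whose guarantee tends to $1-1/e$ when $m=o(k/\log^3k)$. The paper also gives a nearly linear time algorithm with asymptotic guarantee $(1-1/e)^2-\delta$, and a deterministic algorithm with asymptotic guarantee $1-1/e-\delta$ and runtime $kn^{m/\delta^4}$. It ends with three questions: whether the range can be extended to $m=o(k)$, whether a fast algorithm can approach $1-1/e$, and whether anything similar holds for matroids.

\citet{tsang} gave a faster continuous algorithm under a similar condition on $k$. The strongest result we know of is that of \citet{sm}, which addresses the second question. Their randomized greedy algorithm makes $O(mnk)$ queries and achieves $1-1/e-\delta$ with constant probability when $k\ge108\,\delta^{-3}m\log m$. This amounts to a loss of $O((m\log m/k)^{1/3})$, which vanishes for $m=o(k/\log k)$.

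\subsection{Our Contributions}

\noindent\textbf{1. A deterministic $1-1/e-2m/k$ approximation.} For all $m\le k$ and $\delta\in(0,1]$, we give a deterministic algorithm with guarantee
\[
(1-\delta)\Big(1-\exp\Big(-\frac{k-m+1}{k+m}\Big)\Big)
\]
that makes $\tilde O(mn/\delta^3)$ queries (Theorem~\ref{thm:main}). It achieves $1-1/e-\delta$ as soon as $k\ge2m/\delta$, and $1-1/e-2m/k$ in polynomial time. This answers the first question of \citet{udwani}. Compared with \citet{sm}, it reduces the required budget from $O(\delta^{-3}m\log m)$ to $2m/\delta$ and uses no randomness. For fixed $\delta$ it also saves a factor of nearly $k$ in queries.

\medskip\noindent\textbf{2. Matching hardness.} A loss of $\Omega(m/k)$ is unavoidable whenever $k^{\Omega(1)}\le m\le k$, unless $P=NP$ (Theorem~\ref{thm:hard}). So the loss in our first result is optimal up to an absolute constant factor, and the condition $m=o(k)$ cannot be weakened. Constant factor approximation extends further, and its threshold is at $m/k=1$ (Corollary~\ref{cor:threshold}).

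\medskip\noindent\textbf{3. Exactly $1-1/e$ for constant $m$.} With partial enumeration the loss disappears, giving a deterministic $1-1/e$ approximation in time $n^{6m+O(1)}$ (Theorem~\ref{thm:exact}).

\medskip\noindent\textbf{4. Matroids.} Large rank does not make the matroid version approximable, but large girth does. If every set of at most $k$ elements is independent, we obtain a randomized $1-1/e-O(\sqrt{m/k})$ approximation, whatever the rank (Theorem~\ref{thm:matroid}).

\medskip\noindent\textbf{Sources of the ideas.} The main algorithm keeps an ordered list and credits each element with its marginal value over its predecessors. These credits can only grow under deletions, a fact used in streaming algorithms \citep{ck,cgq}. Basic solutions of linear programs were used by \citet{bf} to derandomize submodular algorithms. Closest to our rounding step, \citet[Appendix C.1]{aggarwal} rounds a basic solution to show that a feasible set has a small subset with a proportional share of each objective, and then finds such a set by exhaustive search. We balance the objectives with multiplicative weights \citep{pst,ahk}, as \citet{udwani} and \citet{sm} do, and we select elements by a threshold scan \citep{bv}. What is new is to round after every small fractional step, and to charge the elements that remain fractional to the rate of the greedy process. This replaces the concentration bounds that caused the logarithmic factors in earlier work.

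\medskip\noindent\textbf{Outline:} Section~\ref{sec:prelim} fixes notation, states the known results we use and explains the main obstacle. Section~\ref{sec:main} proves the four results in order. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions \& review}

A query returns the value of one function $f_i$ on one set. We write $\OPT$ for the optimal value of $P_1$ and $|x|$ for the sum of the coordinates of a non-negative vector $x$. Let $\beta(\tau)=1-e^{-\tau}$. By concavity,
\begin{equation}\label{eq:beta}
\beta(\tau)\ge(1-1/e)\,\tau\qquad\text{for }\tau\in[0,1].
\end{equation}

As in \citet{cvz} and \citet{udwani}, we mostly work with a second formulation $P_2$, in which each $f_i$ comes with a target $V_i>0$. The instance is \emph{feasible} if some set $O$ with $|O|\le k$ has $f_i(O)\ge V_i$ for all $i$. An $\alpha$ approximation for $P_2$ either returns a set $S$ with $|S|\le k$ and $f_i(S)\ge\alpha V_i$ for all $i$, or correctly reports infeasibility. The function $\min\{f_i/V_i,1\}$ is monotone submodular, so \emph{in $P_2$ we always assume that $V_i=1$ and $0\le f_i\le1$.}

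\begin{lem}\label{lem:search}
Let $m\le k$ and $\delta\in(0,1]$. An $\alpha/(1+\delta)$ approximation for $P_1$ can be computed with $mn$ queries and $O(\log(2+\delta^{-1}\log k))$ calls to an $\alpha$ approximation for $P_2$.
\end{lem}
\begin{proof}
Let $U=\min_i\max_af_i(\{a\})$. Taking the best singleton for each objective shows that $\OPT\ge U$, and submodularity gives $\OPT\le kU$. We may assume $U>0$. Consider the common targets $U(1+\delta)^j$, from $j=0$ up to the first one above $kU$. The call with $j=0$ returns a set. Binary search finds a $j$ such that call $j$ returns a set and $U(1+\delta)^{j+1}>\OPT$. That set has value at least $\alpha\OPT/(1+\delta)$.
\end{proof}

The main algorithm needs no outside results. For hardness we use the following theorem.

\begin{lem}[\citealp{petrank}]\label{lem:petrank}
There is a rational constant $\gamma\in(0,1/2)$ for which the following is NP-hard. Given an instance of 3-dimensional matching on $3p$ points, distinguish between (yes) there is a perfect matching, and (no) every matching has at most $(1-2\gamma)p$ triples.
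\end{lem}

In a yes instance, $p$ triples cover all points. \emph{In a no instance, every cover has at least $(1+\gamma)p$ triples.} To see this, list the $t$ triples of a cover, and let $u$ of them cover three new points. These $u$ triples form a matching, and $3p\le3u+2(t-u)$. Hence $t\ge(3p-u)/2\ge(1+\gamma)p$. Both statements are preserved when we take disjoint copies of an instance. The \emph{point objective} of a point is the function on sets of triples that equals $1$ if the point is covered and $0$ otherwise.

For matroids we use two more results. The multilinear extension $F(x)$ of $f$ is the expected value of $f$ on a set that contains each element $a$ independently with probability $x_a$.

\begin{lem}[\citealp{cvz}, Lemma 7.3 and Theorem 1.4]\label{lem:cvz}
Let $\mathcal M$ be a matroid with matroid polytope $P(\mathcal M)$.
\begin{enumerate}
\item[(a)] Suppose we are given $\eps>0$ and any number of monotone submodular functions $f_j$ with targets $V_j$, and that some independent set meets all targets. A randomized algorithm, polynomial in $n$, $1/\eps$ and the number of functions, finds with probability at least $0.99$ a point $x\in P(\mathcal M)$ with $F_j(x)\ge(1-1/e-\eps)V_j$ for all $j$.
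\item[(b)] Swap rounding turns $x\in P(\mathcal M)$ into a random independent set $R$ in polynomial time. For every monotone submodular $f$ with marginal values in $[0,1]$ and every $\delta>0$,
\[
\Pr[f(R)\le(1-\delta)F(x)]\le e^{-F(x)\delta^2/8}.
\]
\end{enumerate}
\end{lem}

\subsection{Two natural approaches}

If the objectives are linear, a loss of $O(m/k)$ is easy to obtain. Solve the linear relaxation with a slightly smaller budget, take a basic solution, and round up its at most $m$ fractional coordinates. This does not carry over directly to multilinear extensions, because a direction that preserves all $m$ values to first order may lower some of them to second order.

Earlier algorithms for growing $m$ choose elements at random instead. They must then keep the fluctuations of all $m$ objectives small, and they spend part of the budget on first taking elements with large marginal values.

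We return to the first approach. Once the order of a set is fixed, each objective has a linear lower bound on its subsets, and this bound can be rounded without loss. The difficulty is that an element held with a tiny weight lowers the marginal values of later elements just as much as a fully selected one. We therefore allow at most $m$ such elements at the start of each round. They then do no more harm than $m$ additional elements in the optimal solution would.

\section{Main Results}\label{sec:main}

\subsection{Fast, deterministic $1-1/e-O(m/k)$ approximation}\label{sec:alg}

A \emph{weighted list} $(L,x)$ is a sequence $L=(a_1,\dots,a_\ell)$ of distinct elements with weights $x\in(0,1]^L$. We also write $L$ for the underlying set. Define
\[
w^L_i(a_j)=f_i(a_j|\{a_1,\dots,a_{j-1}\}),\qquad v_i(L,x)=\sum_{a\in L}x_a\,w^L_i(a).
\]
The marginal values telescope, so
\begin{equation}\label{eq:telescope}
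v_i(L,x)\le\sum_{a\in L}w^L_i(a)=f_i(L).
\end{equation}
If $L'$ is a subsequence of $L$, then submodularity gives
\begin{equation}\label{eq:delete}
w^{L'}_i(a)\ge w^L_i(a)\qquad\text{for all }a\in L'.
\end{equation}

\begin{lem}\label{lem:prune}
There is a deterministic procedure $\Prune$ that maps a weighted list $(L,x)$ to a weighted list $(L',x')$ with $L'\subseteq L$ such that
\[
|x'|\le|x|,\qquad |L'|-|x'|<m,\qquad v_i(L',x')\ge v_i(L,x)\quad\text{for all }i.
\]
It uses $m|L|$ queries and $O(m^3|L|)$ arithmetic operations.
\end{lem}
\begin{proof}
Compute the $m\times|L|$ matrix $W=(w^L_i(a))$ once. While $x$ has $m+1$ coordinates in $(0,1)$, find a vector $d\ne0$ supported on them with $Wd=0$, and choose its sign so that $\sum_ad_a\le0$. Move $x$ along $d$ until one of these coordinates reaches $0$ or $1$. The move preserves $Wx$ and does not increase $|x|$. Integral coordinates are never changed, so there are at most $|L|$ moves.

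Now delete the elements of weight zero. By \eqref{eq:delete}, no $v_i$ decreases. All remaining weights are positive and at most $m$ of them are below $1$. Hence $|L'|-|x'|=\sum_{a\in L'}(1-x'_a)<m$.
\end{proof}

Consider an instance of $P_2$ with $m\le k$, and let $\eps\le1/4$ be the reciprocal of a positive integer. Set
\[
\tau=\frac{k-m+1}{k+m},\qquad T=\big\lceil3\eps^{-3}\ln(2m)\big\rceil,\qquad\eta=\frac{\tau}{T},\qquad\pi_t=(1-\eta)^{T-t}\quad(1\le t\le T).
\]
Note that $\eta\le1/T\le\eps$ and $1\ge\pi_t\ge(1-1/T)^{T-1}\ge1/e$.

Each round of Algorithm~\ref{alg:main} adds weight in two ways. It moves every current weight an $\eta$ fraction of the way to $1$, at a cost of at most $\eta m$. It also appends new elements of total weight at most $\eta k$. The output is the entire final list.

\begin{algorithm}[ht]
\caption{Greedy with pruning}\label{alg:main}
\begin{algorithmic}[1]
\State $(L,x)\gets$ the empty list; \ $\omega_i\gets1$ for $i\in[m]$
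\For{$t=1,\dots,T$}
\State $\lambda^t_i\gets\omega_i/\sum_j\omega_j$; \ $g\gets\sum_i\lambda^t_if_i$; \ $\theta\gets(1-\eps-g(L))/k$; \ $B\gets\emptyset$; \ $\kappa\gets0$
\If{$\theta>0$}
\State scan $N\setminus L$ once, appending $a$ to $B$ whenever $g(a|L\cup B)\ge\theta$
\State \textbf{if} $g(B|L)<\eps$ \textbf{then} report infeasibility and stop
\State $\kappa\gets\min\{k/|B|,\ 1/\eps\}$
\EndIf
\State $r^t_i\gets f_i(L)+\kappa f_i(B|L)$ and $\omega_i\gets\omega_i(1-\eps^2\pi_tr^t_i)$ for $i\in[m]$
\State $y_a\gets(1-\eta)x_a+\eta$ for $a\in L$; \ $y_a\gets\eta\kappa$ for $a\in B$
\State $(L,x)\gets\Prune(LB,y)$, where $LB$ is $L$ followed by $B$
\EndFor
\State \textbf{Output:} the set $L$
\end{algorithmic}
\end{algorithm}

Since $\eta\kappa\le\eta/\eps\le1$, the pair $(LB,y)$ is a weighted list. We first show that the numbers $r^t_i$ are large on average over $i$.

\begin{lem}\label{lem:round}
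The algorithm reports infeasibility only on infeasible instances. In every completed round,
\[
\kappa|B|\le k,\qquad0\le r^t_i\le1/\eps\quad\text{for all }i,\qquad\sum_i\lambda^t_ir^t_i\ge1-\eps.
\]
\end{lem}
\begin{proof}
The first bound holds by the choice of $\kappa$. The second follows from $r^t_i\le f_i(L\cup B)/\eps$. In particular the $\omega_i$ stay positive, so $g$ is monotone submodular. We have $\sum_i\lambda^t_ir^t_i=g(L)+\kappa g(B|L)$, and if $\theta\le0$ this is at least $1-\eps$.

Suppose $\theta>0$. After the scan, submodularity gives $g(a|L\cup B)<\theta$ for every element $a$. If $O$ is a feasible solution, then
\[
1=g(O)\le g(L\cup B)+k\theta=g(B|L)+1-\eps,
\]
so the algorithm does not stop. Now consider any completed round with $\theta>0$. We have both $g(B|L)\ge\theta|B|$ and $g(B|L)\ge\eps\ge\eps k\theta$. For either value of $\kappa$, it follows that $\kappa g(B|L)\ge k\theta=1-\eps-g(L)$.
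\end{proof}

In the next two lemmas, assume that all $T$ rounds are completed.

\begin{lem}\label{lem:progress}
The output satisfies $|L|\le k$ and $f_i(L)\ge\eta\sum_{t=1}^T\pi_tr^t_i$ for all $i$.
\end{lem}
\begin{proof}
Let $(L,x)$ be the list at the start of round $t$. It is either empty or an output of $\Prune$, so $|L|-|x|<m$. Therefore
\[
|y|=|x|+\eta(|L|-|x|)+\eta\kappa|B|\le|x|+\eta(m+k).
\]
Pruning does not increase the total weight. The final weight is thus at most $T\eta(m+k)=k-m+1$, and by Lemma~\ref{lem:prune} the final list has fewer than $k+1$ elements.

Appending $B$ leaves the marginal values of the elements of $L$ unchanged. These values sum to $f_i(L)$, and those of the elements of $B$ sum to $f_i(B|L)$. Hence
\[
v_i(LB,y)=(1-\eta)v_i(L,x)+\eta f_i(L)+\eta\kappa f_i(B|L)=(1-\eta)v_i(L,x)+\eta r^t_i.
\]
Pruning does not decrease $v_i$. By induction, the final value of $v_i$ is at least $\eta\sum_t(1-\eta)^{T-t}r^t_i$, and \eqref{eq:telescope} completes the proof.
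\end{proof}

The usual multiplicative weights argument now turns the bound on the average into a bound for each objective.

\begin{lem}\label{lem:mwu}
Let $\Pi=\sum_t\pi_t$. Then $\sum_t\pi_tr^t_i\ge(1-3\eps)\Pi$ for all $i$.
\end{lem}
\begin{proof}
Put $z^t_i=\eps\pi_tr^t_i\in[0,1]$. Round $t$ multiplies $\omega_i$ by
\[
1-\eps z^t_i\ge(1-\eps)^{z^t_i}\ge\exp\big(-\eps z^t_i/(1-\eps)\big).
\]
By Lemma~\ref{lem:round}, it multiplies $\sum_j\omega_j$ by $1-\eps\sum_j\lambda^t_jz^t_j\le\exp(-\eps^2(1-\eps)\pi_t)$. Initially $\omega_i=1$ and $\sum_j\omega_j=m$. At the end $\omega_i\le\sum_j\omega_j$, and taking logarithms gives
\[
\frac{\eps^2}{1-\eps}\sum_t\pi_tr^t_i\ge\eps^2(1-\eps)\Pi-\ln m.
\]
Since $\Pi\ge T/e\ge\eps^{-3}\ln m$, the right side is at least $\eps^2(1-2\eps)\Pi$. Finally, $(1-\eps)(1-2\eps)\ge1-3\eps$.
\end{proof}

\begin{thm}\label{thm:main}
For all $1\le m\le k$ and $\delta\in(0,1]$, problems $P_1$ and $P_2$ have a deterministic approximation algorithm with guarantee
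\[
(1-\delta)\Big(1-\exp\Big(-\frac{k-m+1}{k+m}\Big)\Big).
\]
For $P_2$ it makes $O(mn\delta^{-3}\log(2m))$ queries and $O(m^3n\delta^{-3}\log(2m))$ arithmetic operations. For $P_1$ these bounds grow by a factor $O(\log(2+\delta^{-1}\log k))$. In particular:
\begin{enumerate}
\item[(i)] if $k\ge2m/\delta$, a $1-1/e-\delta$ approximation can be found within the same bounds;
\item[(ii)] a $1-1/e-2m/k$ approximation can be found in deterministic polynomial time.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\eps=1/\lceil4/\delta\rceil$. We have $\eta\Pi=1-(1-\eta)^T\ge\beta(\tau)$. By Lemmas~\ref{lem:round}--\ref{lem:mwu}, Algorithm~\ref{alg:main} is a $(1-3\eps)\beta(\tau)$ approximation for $P_2$. Each round consists of one scan and one call to $\Prune$, which together take $O(mn)$ queries and $O(m^3n)$ operations. For $P_1$, apply Lemma~\ref{lem:search} with accuracy $\eps$ and use $(1-3\eps)/(1+\eps)\ge1-\delta$.

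Since $\tau\ge1-2m/k$, inequality \eqref{eq:beta} shows that the guarantee is at least $(1-1/e)(1-\delta-2m/k)$. As $1-1/e<2/3$, running with accuracy $\delta/2$ gives (i), and running with accuracy $m/k$ gives (ii).
\end{proof}

\noindent\emph{Remark:} If the oracle values are rationals of polynomial length, the bit complexity is also polynomial. The length of each factor $1-\eps^2\pi_tr^t_i$ has a polynomial bound that does not depend on earlier rounds. In $\Prune$ we can take $d$ to be an integer vector whose length is polynomial in that of $W$, and a move multiplies the common denominator of $x$ by one entry of $d$. So the lengths of $\omega$ and $x$ grow only additively from step to step.

\subsection{A loss of $\Omega(m/k)$ is necessary}\label{sec:hard}

We use $m-1$ objectives to encode a covering problem on which an efficient algorithm must waste $\Omega(m)$ elements. The last objective turns this waste into lost value. It hides its optimal set, in the manner of \citet{nw}.

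Fix integers $\ell\ge0$ and $q\le k$ with $h=q-\ell\ge2$, and put $\sigma=1-1/h$. Let $X$ be a set of $2k^3$ elements. For $Y\subseteq X$ with $|Y|=q$, let
\[
y(S)=\max\{|S\cap Y|-\ell,\,0\},\qquad z(S)=|S\cap X|-y(S),
\]
and define
\[
g_Y(S)=\min\Big\{1-\Big(1-\frac{y(S)}h\Big)\sigma^{z(S)},\ 1-\frac1k\Big\},\qquad g_0(S)=\min\Big\{1-\sigma^{|S\cap X|},\ 1-\frac1k\Big\}.
\]

\begin{lem}\label{lem:hidden}
The functions $g_0$ and $g_Y$ are monotone submodular, and $g_Y(Y)=1-1/k$. For each fixed $S$ and a uniformly random $Y$, we have $\Pr[g_Y(S)\ne g_0(S)]\le2^{-\ell}$.
\end{lem}
\begin{proof}
The function $g_0$ is a non-decreasing concave function of $|S\cap X|$. Consider $g_Y$ before truncation. A new element of $Y$ has marginal value $\sigma^{z(S)}/h$, whether or not $|S\cap Y|\ge\ell$. A new element of $X\setminus Y$ has marginal value $(1-y(S)/h)\sigma^{z(S)}/h$. Both $y$ and $z$ are non-decreasing in $S$, and $y\le h$. So these marginal values are non-negative and non-increasing. Truncation preserves both properties. Also $y(Y)=h$, which gives $g_Y(Y)=1-1/k$.

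Suppose $|S\cap X|\ge k^2$. Then $(1-y/h)\sigma^z\le\sigma^{y+z}\le e^{-k}\le1/k$, so both functions equal $1-1/k$. Otherwise they can differ only if $|S\cap Y|\ge\ell+1$. This has probability at most $\binom{|S\cap X|}{\ell+1}(q/|X|)^{\ell+1}\le2^{-\ell-1}$.
\end{proof}

\begin{thm}\label{thm:hard}
There is an absolute constant $c>0$ with the following property. Fix $\xi>0$ and an integer function $m(k)$, computable in time polynomial in $k$, with $k^\xi\le m(k)\le k$ for all large $k$. Unless $P=NP$, no deterministic polynomial time algorithm has guarantee $1-1/e-cm/k$ on the instances of $P_1$ with $m=m(k)$. Unless $RP=NP$, no randomized polynomial time algorithm achieves this guarantee with probability $2/3$.
\end{thm}
\begin{proof}
Let $c=\gamma/50$, and suppose such an algorithm $\mathcal A$ exists. Take an instance of Lemma~\ref{lem:petrank} on $3p_0$ points, where we may assume that $p_0$ exceeds any given constant. Set $k=(16p_0)^{\lceil1/\xi\rceil}$ and $m=m(k)\ge16p_0$. Form $\lfloor(m-1)/(3p_0)\rfloor$ disjoint copies of the instance. They have $3p$ points in total, where $m/4\le p\le(m-1)/3$. Put
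\[
q=k-p,\qquad\ell=\lfloor\gamma p/2\rfloor.
\]
The ground set consists of the triples and $X$. The first $m-1$ objectives are the point objectives, with repetitions if needed.

Run $\mathcal A$ with $g_0$ as the last objective. This takes polynomial time, since $g_0$ is explicit. Accept if the output $S$ covers all points with fewer than $(1+\gamma)p$ triples. A no instance is never accepted.

Consider a yes instance. Compare this run with the run that uses $g_Y$ for a random $Y$ and the same random bits. The queries and the output of the run on $g_0$ do not depend on $Y$. By Lemma~\ref{lem:hidden}, with probability $1-k^{O(1)}2^{-\ell}=1-o(1)$ the two runs coincide and $g_Y(S)=g_0(S)$. In the instance with $g_Y$, a perfect matching together with $Y$ has $k$ elements and value $1-1/k$. So with probability at least $2/3-o(1)$, the set $S$ has at most $k$ elements, covers all points and satisfies
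\begin{equation}\label{eq:good}
g_0(S)\ge\Big(1-\frac1e-\frac{cm}k\Big)\Big(1-\frac1k\Big)\ge1-\frac1e-\frac{cm+1}k.
\end{equation}
Suppose such an $S$ contains at least $(1+\gamma)p$ triples. Then $|S\cap X|\le q-\gamma p\le h-\gamma p/2$. Using $\sigma^{h-1}\ge1/e$, $\sigma^{-1}\ge e^{1/k}$ and $\gamma p\ge4$, we get
\[
1-g_0(S)\ge\sigma^{h-1}\sigma^{-(\gamma p/2-1)}\ge\frac1e\Big(1+\frac{\gamma p}{4k}\Big)\ge\frac1e+\frac{\gamma m}{44k}.
\]
For large $m$ this contradicts \eqref{eq:good}. Hence a yes instance is accepted with probability at least $2/3-o(1)$, and $RP=NP$. If $\mathcal A$ is deterministic, the run on $g_0$ involves no randomness. The acceptance probability is then $1$, and $P=NP$.
\end{proof}

\begin{cor}\label{cor:threshold}
Assume $P\ne NP$. For fixed $\rho>0$, let $\alpha(\rho)$ be the supremum of the constant guarantees achievable in deterministic polynomial time on instances of $P_1$ with $m\le\rho k$. Then
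\[
1-\exp\Big(-\frac{1-\rho}{1+\rho}\Big)\le\alpha(\rho)\le1-\frac1e-c\rho\quad\text{for }\rho<1,\qquad\alpha(\rho)=0\quad\text{for }\rho>1.
\]
\end{cor}
\begin{proof}
Let $\rho<1$. The lower bound follows from Theorem~\ref{thm:main}. For the upper bound, apply Theorem~\ref{thm:hard} with $m(k)=\lceil\rho'k\rceil$ for rational $\rho'<\rho$, noting that its proof uses only large $k$, and let $\rho'\to\rho$.

For $\rho>1$ we pad the reduction of \citet{krause}. Take the $3p$ point objectives of an instance of Lemma~\ref{lem:petrank}. Add $D=\lceil2p/(\rho-1)\rceil$ new elements, each with its own objective that equals $1$ if the element is chosen and $0$ otherwise. With $k=p+D$ we have $m=k+2p\le\rho k$. The optimum is $1$ for a yes instance and $0$ for a no instance.
\end{proof}

The upper bound for fixed $\rho$ does not depend on oracle access. Appendix~\ref{app:coverage} proves it for explicitly given coverage functions.

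\subsection{Exactly $1-1/e$ for constant $m$}

Theorem~\ref{thm:hard} needs $m$ to grow. For constant $m$, a guessed part of the optimal solution can make up for the loss in Theorem~\ref{thm:main}. The first step of the proof below is a small subset lemma of the kind proved by \citet{udwani} and sharpened by \citet{aggarwal}.

\begin{thm}\label{thm:exact}
Problems $P_1$ and $P_2$ have a deterministic $1-1/e$ approximation with runtime $n^{6m+O(1)}$.
\end{thm}
\begin{proof}
If $k<6m$, try all sets, and if $n\le k$, take $N$. Otherwise consider an instance of $P_2$. For each set $G$ of size $5m$, apply Theorem~\ref{thm:main} with budget $k-5m\ge m$ and $\delta=1/(3k)$ to the functions $f_i(\cdot|G)$ with targets $1-f_i(G)$, omitting those whose target is zero. If a set $S$ is returned, record $G\cup S$. (If all targets are zero, take $S=\emptyset$.)

Suppose the instance is feasible, and let $O$ be a solution with exactly $k$ elements. Apply $\Prune$ to $O$, in any order, with all weights equal to $(4m+1)/k$. The resulting list has at most $5m$ elements. Extend it within $O$ to a set $G$ of size $5m$. By \eqref{eq:telescope} and Lemma~\ref{lem:prune}, $f_i(G)\ge(4m+1)/k$ for all $i$.

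For this $G$, the set $O\setminus G$ shows that the residual instance is feasible. Put $u=k-4m\ge2m$. Then $1-f_i(G)\le(u-1)/k$, and the residual instance has $\tau\ge1-(2m-1)/u$. Using $e^t\le1+2t$ on $[0,1]$ and $\delta\le1/(eu)$, we obtain
\[
1-f_i(G\cup S)\le\frac{u-1}k\,(e^{-\tau}+\delta)\le\frac{u-1}{ek}\Big(1+\frac{4m}u\Big)=\frac1e\Big(1-\frac1u\Big)<\frac1e-\frac1{3k}.
\]
Return the best recorded set if its value is at least $1-1/e+1/(3k)$, and report infeasibility otherwise. This is a $1-1/e+1/(3k)$ approximation for $P_2$. Lemma~\ref{lem:search} with accuracy $1/(3k)$ then gives $1-1/e$ for $P_1$.
\end{proof}

\subsection{$1-1/e-O(\sqrt{m/k})$ approximation for matroids of girth above $k$}

We now require the solution to be independent in a matroid $\mathcal M$. It is not enough for $m$ to be small compared with the rank. Take the $3p$ point objectives of an instance of Lemma~\ref{lem:petrank}, allow any $p$ triples, and add polynomially many worthless elements that can be chosen freely. The rank can be made larger than any fixed power of $m$, yet deciding whether the optimum is positive is NP-hard.

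We assume instead that \emph{every set of at most $k$ elements is independent}, so that every circuit has more than $k$ elements. Examples are the cardinality constraint and partition matroids with any number of parts, each of capacity at least $k$. Let $s\ge5$ be an integer and $\eps=1/s$. The algorithm has two stages.

\medskip\noindent\textbf{Stage 1} finds a valuable set whose nullity, meaning size minus rank, is small. As in \citet{udwani}, \citet{sm} and \citet{bck}, we add elements of large marginal value to obtain concentration. We decide how many to add for each objective only after rounding, which avoids a union bound.

\begin{lem}\label{lem:stage1}
Suppose some independent set has $f_i=1$ for all $i$. With probability at least $0.89$, a polynomial time algorithm finds a set $L$ of nullity at most $70ms$ with $f_i(L)\ge1-1/e-2\eps$ for all $i$.
\end{lem}
\begin{proof}
Let $\alpha=1-1/e-\eps$. For $i\in[m]$ and $j\in[n]$, let $G_{ij}$ be the first $j$ elements chosen by the unconstrained greedy algorithm for $f_i$. Apply Lemma~\ref{lem:cvz}(a) to all functions $f_i(\cdot|G_{ij})$ with targets $1-f_i(G_{ij})$, omitting zero targets. Condition on its success, and round the point $x$ to an independent set $R$ by swap rounding. Let $J_i$ be the least $j\ge1$ with $f_i(R\cup G_{ij})\ge\alpha-\eps$. It exists because $f_i(N)=1$. The set $L=R\cup\bigcup_iG_{iJ_i}$ has the required values, and its nullity is at most $\sum_iJ_i$.

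Fix $i$ and $j$, and let $u=f_i(G_{ij})>0$. If $u=1$ then $J_i\le j$, so assume $u<1$. By the greedy rule, all marginal values of $f_i(\cdot|G_{ij})$ are at most $u/j$. Let $\mu$ be the value of its multilinear extension at $x$, so that $\alpha(1-u)\le\mu\le1$. If $J_i>j$, then
\[
f_i(R|G_{ij})<\alpha-\eps-u\le\mu-\eps-(1-\alpha)u\le\mu-(\eps+u/e).
\]
Apply Lemma~\ref{lem:cvz}(b) to the function scaled by $j/u$. Since $(\eps+u/e)^2\ge4\eps u/e$,
\[
\Pr[J_i>j]\le\exp\Big(-\frac{j(\eps+u/e)^2}{8u\mu}\Big)\le e^{-\eps j/6}.
\]
Thus $\E[J_i]\le1+6s\le7s$. By Markov's inequality, $\sum_iJ_i\le70ms$ with probability at least $0.9$.
\end{proof}

\noindent\textbf{Stage 2} restores independence by deleting elements from circuits. Since circuits are long, we can avoid the elements that matter most to each objective.

\begin{lem}\label{lem:stage2}
Let $L$ have nullity $\nu$, and suppose $k\ge11\nu s$. With probability at least $1-8ms/k$, a polynomial time algorithm finds an independent set $S\subseteq L$ with $f_i(S)\ge(1-\eps)f_i(L)$ for all $i$.
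\end{lem}
\begin{proof}
Order $L$ arbitrarily and let $w_i=w^L_i$, extended additively to sets. For each $i$, rank the elements of $L$ by decreasing $w_i$. For $1\le j\le|L|$, let $H_{ij}$ be the first $\min\{js,|L|\}$ elements in this ranking, and let $H_{i0}=\emptyset$.

We build a set $D$ of deleted elements, starting from $D=\emptyset$. Call $H_{ij}$ \emph{full} if $|D\cap H_{ij}|=j-1$, and let $Z$ be the union of the full sets. Repeat the following while $L\setminus D$ is dependent. If $|Z|>k/2$, stop with failure. Otherwise take a circuit $C\subseteq L\setminus D$ and add a uniformly random element of $C\setminus Z$ to $D$. If no failure occurs, return $S=L\setminus D$.

No element is deleted from a full set, so $|D\cap H_{ij}|\le j-1$ at all times. The $j$th element of $D$ in the ranking for $i$ therefore lies outside $H_{ij}$. Its weight is then at most $w_i(H_{ij}\setminus H_{i,j-1})/s$. Summing over $j$ gives $w_i(D)\le f_i(L)/s$. By \eqref{eq:telescope} and \eqref{eq:delete},
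\[
f_i(S)\ge w_i(S)\ge(1-\eps)f_i(L).
\]

It remains to bound the probability of failure. Each deletion lowers the nullity by one, so there are at most $\nu$ deletions. Since $|C\setminus Z|>k/2$, each deleted element lies in $H_{ij}$ with conditional probability at most $2js/k$. The probability that $H_{ij}$ is ever full is therefore at most
\[
\binom{\nu}{j-1}\Big(\frac{2js}k\Big)^{j-1}\le\frac{j^{j-1}}{(j-1)!}\Big(\frac{2\nu s}k\Big)^{j-1}\le\Big(\frac{2e\nu s}k\Big)^{j-1}\le2^{1-j}.
\]
Here we used $j^{j-1}/(j-1)!=\prod_{l=1}^{j-1}(1+1/l)^l\le e^{j-1}$. At termination, $\E|Z|\le ms\sum_{j\ge1}j2^{1-j}=4ms$. Markov's inequality gives $\Pr[|Z|>k/2]\le8ms/k$.
\end{proof}

\begin{thm}\label{thm:matroid}
Let $\mathcal M$ be a matroid in which every set of at most $k$ elements is independent. Let $1/\eps\ge5$ be an integer with $k\ge770m/\eps^2$. If some independent set meets all targets, then a randomized polynomial time algorithm finds, with probability at least $3/4$, an independent set $S$ with $f_i(S)\ge(1-1/e-3\eps)V_i$ for all $i$. Consequently, the max-min problem over $\mathcal M$ has a randomized $1-1/e-O(\sqrt{m/k})$ approximation.
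\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:stage2} to the set from Lemma~\ref{lem:stage1}. This is possible because $11\cdot70ms\cdot s\le k$. The failure probability is at most $0.11+8/770<1/4$, and $(1-\eps)(1-1/e-2\eps)\ge1-1/e-3\eps$.

For the last claim take $s=\lfloor\sqrt{k/(770m)}\rfloor$. If $s<5$, the claimed guarantee is trivial for a large enough implied constant. Otherwise, success can be checked, so repetition makes the failure probability exponentially small. The search in Lemma~\ref{lem:search} then applies with accuracy $\eps$ and the bounds $U\le\OPT\le nU$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

Under a cardinality constraint with $k^{\Omega(1)}\le m\le k$, the best polynomial time guarantee is $1-1/e-\Theta(m/k)$, assuming $P\ne NP$. A deterministic algorithm attains this, and for fixed accuracy it needs only nearly linearly many queries per objective.

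The constants in our upper and lower bounds differ, and the exact function $\alpha(\rho)$ is unknown. In particular, we do not know whether a constant factor is possible at $m=k$. The best loss is also open when $m$ is unbounded but $m=k^{o(1)}$. For matroids of girth above $k$, it would be interesting to reduce the loss from $O(\sqrt{m/k})$ to $O(m/k)$ and to remove the randomness.

\appendix
\section{Hardness for explicit coverage functions}\label{app:coverage}

We use the following extension of the theorem of \citet{feige}, proved by \citet[Proposition 3.2]{efs}. Fix $M>1$ and $\zeta\in(0,1/e)$. Given an integer $q_0$ and a coverage function $f$, measured as the fraction of the universe covered, it is NP-hard to distinguish between
\begin{itemize}
\item (yes) some set of size $q_0$ has value $1$, and
\item (no) $f(S)\le\beta(|S|/q_0)+\zeta$ whenever $|S|\le Mq_0$.
\end{itemize}
If $M\ge\ln(1/\zeta)$, the bound in the no case holds for all $S$, since $f\le1$.

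\begin{thm}
For every fixed $\rho\in(0,1]$, it is NP-hard to approximate $P_1$ within $1-1/e-c\rho$ on instances with $m\le\rho k$ explicitly given coverage functions, where $c=\gamma/50$.
\end{thm}
\begin{proof}
Let $b=\lceil4/\rho\rceil-1$, $\zeta=\gamma\rho/(8e)$ and $M=\ln(1/\zeta)$. From one SAT formula, construct both an instance $(q_0,f)$ as above and an instance of Lemma~\ref{lem:petrank} on $3p_0$ points. Take $q_0$ disjoint copies of the latter, which gives $3p$ point objectives with $p=p_0q_0$. The last objective $g$ is the average of $bp_0$ copies of $f$ on disjoint new ground sets. Set $k=(b+1)p$, so that $m=3p+1\le4p\le\rho k$.

If the formula is satisfiable, the optimum is $1$. Otherwise, a set $S$ of size at most $k$ with positive value contains at least $(1+\gamma)p$ triples. This leaves at most $(b-\gamma)p$ elements for $g$. By concavity of $\beta$, and since $b\le4/\rho$,
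\[
g(S)\le\beta(1-\gamma/b)+\zeta\le1-\frac1e-\frac{\gamma}{eb}+\zeta\le1-\frac1e-\frac{\gamma\rho}{8e}<1-\frac1e-c\rho.\qedhere
\]
\end{proof}

\end{document}
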